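\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\title{A sharp bound and a full expansion for the maximum spectral radius of nonregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest adjacency spectral radius $\lambda_1(n,\Delta)$ of a connected nonregular graph with $n$ vertices and maximum degree $\Delta$. By comparing partial sums of the ordered Perron vector with a cosine, we expand $\lambda_1(n,\Delta)$ with error $O(\Delta^4n^{-5})$, uniformly for $n\ge\Delta+2\ge5$. For $\Delta\ge5$ we prove an upper bound that is attained exactly when $n\equiv1\pmod{\Delta+1}$, and we find all extremal graphs of these orders. For fixed $\Delta\ge3$ and large $n$, every extremal graph is a chain with one end of bounded order, and $\lambda_1(n,\Delta)$ is given by a convergent power series on each residue class modulo $\Delta+1$. It follows that Liu's degree sequence conjecture fails for every even $\Delta\ge6$.
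\end{abstract}

\section{Introduction}\label{sec:intro}

Among connected graphs $G$ of maximum degree $\Delta$, only the regular ones have adjacency spectral radius $\lambda_1(G)=\Delta$. Lower bounds for $\Delta-\lambda_1(G)$ in the nonregular case go back to Stevanovi\'c~\cite{Stev} and were sharpened in~\cite{Cio,CGN}. We are concerned with the best bound in terms of the order and the maximum degree alone.

For $\Delta\ge3$ and $n\ge\Delta+2$, write $\lambda_1(n,\Delta)$ for the largest spectral radius of a connected nonregular graph of order $n$ and maximum degree $\Delta$. A graph attaining it is called \emph{extremal}. Put
\[
q=\Delta+1,\qquad
\kappa=\begin{cases}1,&\Delta\text{ odd},\\2,&\Delta\text{ even},\end{cases}\qquad
c=\kappa(\Delta-\kappa),\qquad N=n+\frac{\Delta-1}2 .
\]
Liu, Shen and Wang~\cite{LSW} showed that $\Delta-\lambda_1(n,\Delta)$ has order $n^{-2}$ for fixed $\Delta$. Liu~\cite{Liu} found the extremal graphs for $\Delta=3,4$ and conjectured that $n^2(\Delta-\lambda_1(n,\Delta))\to c\pi^2/4$. This was proved by Zhu~\cite{Zhu}, and for odd $\Delta$ also by Huang and Yang~\cite{HYodd}. The most precise estimates so far are
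\[
\lambda_1(n,\Delta)=\Delta-\frac{c\pi^2}{4n^2}+O_\Delta(n^{-5/2})
\quad\text{and}\quad
\lambda_1(n,\Delta)=\Delta-\frac{c\pi^2}{4N^2}+O_\Delta(n^{-4}).
\]
The first is due to Cha and Shan~\cite{CS} and holds for every fixed $\Delta$. The second is due to Fan, Kang and Chen~\cite{FKC} and holds for fixed odd $\Delta$. They also proved the odd case of another conjecture of Liu.

\begin{conjecture}[Liu~\cite{Liu}]\label{conj}
For fixed $\Delta\ge3$ and large $n$, every extremal graph has degree sequence $(\Delta,\dots,\Delta,\delta)$. Here $\delta=\Delta-2$ if $\Delta$ is even. If $\Delta$ is odd, then $\delta=\Delta-1$ for odd $n$ and $\delta=1$ for even $n$.
\end{conjecture}

At the other end of the range, the extremal graphs are known for $n=\Delta+2$ and for large $n=\Delta+3$~\cite{HLY}. Their degree sequences are known when $n-\Delta$ is fixed and $n$ is large~\cite{HYdense}.

Our first theorem improves both estimates above and allows $\Delta$ to grow with $n$.

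\begin{theorem}\label{thm:exp}
For all $\Delta\ge3$ and $n\ge\Delta+2$,
\[
\lambda_1(n,\Delta)=\Delta-\frac{c\pi^2}{4N^2}+\frac{c(q^3-24c)\pi^4}{192\,qN^4}+O\!\left(\frac{\Delta^4}{n^5}\right),
\]
where the implied constant is absolute.
\end{theorem}

To describe the extremal graphs, let $B_{\Delta,b}=K_1+K_b+K_{\Delta-b}+K_1$, where $+$ means that consecutive cliques are completely joined. A \emph{$b$-cap}, for $1\le b<\Delta$, is a graph $H$ in which $b$ vertices, the \emph{roots}, have degree $\Delta-1$, the others have degree $\Delta$, and each component contains a root. Its order $|H|$ is at least $q$. Equality holds only if $b$ is even and $H$ is the graph $H_b$ obtained from $K_q$ by deleting $b/2$ disjoint edges.

For $b\in\{\kappa,\Delta-\kappa\}$, $m\ge0$ and a $b$-cap $H$, define $G(b,m,H)$ as follows. Take vertices $w_0,\dots,w_m$. For each $j<m$, insert a copy of $B_{\Delta,b}$ with first vertex $w_j$ and last vertex $w_{j+1}$. Then join $w_m$ to the roots of $H$. This graph has order $1+mq+|H|$. The vertex $w_0$ has degree $b$, and all other vertices have degree $\Delta$.

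For $0\le\mu\le\kappa/q$, define $\theta\in[0,\pi)$ by $\mu(q-\mu)^2=4c\sin^2(\theta/2)$. By Lemma~\ref{lem:range} below, exactly one value $\mu=\mu_0(n,\Delta)$ satisfies
\begin{equation}\label{eq:mu0}
\frac{N\theta}{q}=\frac\pi2+\arctan\frac{\mu\sin\theta}{c+\mu\cos\theta}.
\end{equation}

\begin{theorem}\label{thm:sharp}
For all $\Delta\ge5$ and $n\ge\Delta+2$,
\[
\lambda_1(n,\Delta)\le\Delta-\mu_0(n,\Delta),
\]
with equality if and only if $n\equiv1\pmod q$. If $n=1+(m+1)q$, the extremal graphs are exactly the graphs $G(b,m,H_b)$, where $b=\Delta-1$ for odd $\Delta$ and $b\in\{2,\Delta-2\}$ for even $\Delta$.
\end{theorem}

In particular, Conjecture~\ref{conj} is false for every even $\Delta\ge6$. The case $m=0$ of the classification is in~\cite{HLY}. Theorem~\ref{thm:sharp} also shows that, for fixed $\Delta\ge5$, the error in Theorem~\ref{thm:exp} has order exactly $n^{-5}$.

\begin{theorem}\label{thm:structure}
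Fix $\Delta\ge3$. There is a constant $C_\Delta$ such that, for large $n$, every extremal graph has the form $G(b,m,H)$ with $|H|\le C_\Delta$. For each residue $r$ modulo $q$ there is a function $F_r$, analytic at $0$, such that $\lambda_1(n,\Delta)=F_r(1/N)$ for all large $n\equiv r\pmod q$.
\end{theorem}

Thus the degree sequence is $(\Delta,\dots,\Delta,\kappa)$ or $(\Delta,\dots,\Delta,\Delta-\kappa)$ for large $n$. For $\Delta\ge5$ the dependence on $r$ is real, since Theorem~\ref{thm:sharp} gives $F_r\ne F_1$ for $r\not\equiv1$. We do not identify the best cap when $n\not\equiv1\pmod q$. For those orders, the terms beyond $N^{-4}$ are reduced to a finite optimization that does not involve the length of the chain.

Chains of this kind were used for the present problem by Liu~\cite{Liu}. Analogues of the first part of Theorem~\ref{thm:structure} for algebraic connectivity are proved in~\cite{AGI,AGII,Zhu}. Ordering the vertices by an eigenvector and studying the resulting cuts is standard in this area, and we ground the missing edges as in~\cite{CS,FKC}. In place of the energy estimates of those papers, we apply a maximum principle to sums of the largest Perron coordinates, in the spirit of the rearrangement method of Talenti~\cite{Tal}.

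Section~\ref{sec:prelim} computes the spectral radius of $G(b,m,H)$. Section~\ref{sec:cuts} shows that the partial sums can touch a cosine from below only at very special cuts, and gives a sharp inequality at those cuts. The theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. Put $\beta=(\Delta-1)/2$. With each $\mu\in[0,\kappa/q]$ we associate
\[
\Lambda=q-\mu,\qquad \omega=\frac{\mu\Lambda^2}{c}=2-2\cos\theta,\qquad
\eta=\frac\theta q,\qquad \psi=\arg(c+\mu e^{\mathrm i\theta})\in[0,\theta].
\]
The number $\omega$ increases with $\mu$ and is at most $q/(\Delta-\kappa)\le5/2$, so $\theta$ is well defined and increasing. Equation~\eqref{eq:mu0} reads $N\eta-\psi=\pi/2$.

Call $\mu$ \emph{small} if $\mu\le c/(\Delta q)$. Since $c\le2(q-3)$, a small $\mu$ satisfies $\mu\le1/5$, $\mu<2/q$ and $\omega\le4/3$. Hence
\begin{equation}\label{eq:const}
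\cos\theta\ge\frac13,\quad \theta\le\frac43\sin\theta,\quad \frac{\Lambda^2}{q^2}>0.9,\quad
\frac c{\Lambda^2}<0.174,\quad \frac c{q^2}+\frac{2c}{q\Lambda}<0.4995 .
\end{equation}
The last two bounds are checked directly for $4\le q\le7$, using $\Lambda\ge q-1/5$. For $q\ge8$ they follow from $c/q^2\le5/32$ and $q/\Lambda\le40/39$.

\begin{lemma}\label{lem:range}
Equation~\eqref{eq:mu0} has exactly one solution $\mu_0\in(0,\kappa/q]$. It is small, and $N\eta-\psi\le\pi/2$ if and only if $\mu\le\mu_0$.
\end{lemma}

\begin{proof}
Suppose that $N\eta-\psi\le\pi/2$. Since $N\ge3q/2$, we have $0\le3\theta/2-\psi\le\pi/2$. Hence
\[
0\le c\cos\frac{3\theta}2+\mu\cos\frac\theta2=\bigl(c-\mu(\Lambda^2-1)\bigr)\cos\frac\theta2 .
\]
As $\Lambda^2-1\ge q^2-2\kappa-1\ge\Delta q$, the number $\mu$ is small. For small $\mu$, write $N\eta-\psi=(N-q)\eta+(\theta-\psi)$ and note that
\begin{equation}\label{eq:psi}
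\tan(\theta-\psi)=\frac{\sin\theta}{\cos\theta+\mu/c}.
\end{equation}
The denominator equals $1-\mu(\Lambda^2-2)/(2c)$, which is positive and decreasing. So $N\eta-\psi$ is strictly increasing for small $\mu$. It vanishes at $0$ and exceeds $\pi/2$ when $\mu$ is not small, which proves the lemma.
\end{proof}

Let $G$ be connected and nonregular with maximum degree $\Delta$. Put $\mu=\Delta-\lambda_1(G)$, and let $f>0$ be a Perron vector. Form $\widehat G$ by attaching $\Delta-d_G(v)$ pendant \emph{ground vertices} to each $v\in V(G)$, and set $f=0$ on them. Neighbourhoods are taken in $\widehat G$, and $f(X)=\sum_{v\in X}f_v$. The closed neighbourhood $N[v]$ of each $v\in V(G)$ has $q$ vertices, and
\begin{equation}\label{eq:eig}
\Lambda f_v=f(N[v]),\qquad
\sum_{\substack{uv\in E(\widehat G)\\ v\in X,\ u\notin X}}(f_v-f_u)=\mu f(X)\quad(X\subseteq V(G)).
\end{equation}

For a $b$-cap $H$ whose roots have indicator vector $\chi$, define the rational functions
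\[
t_H(\mu)=\mathbf1^{\mathsf T}\bigl((\Delta-\mu)I-A(H)\bigr)^{-1}\chi,\qquad
\Psi_H(\mu)=1+\frac{\Lambda}{\Delta-b}\left(\frac{\Delta-b-\mu}{t_H(\mu)}-\mu\right).
\]

\begin{lemma}\label{lem:cap}
Suppose that $\mu\le\kappa/q$, that a $b$-cap $H$ is an induced subgraph of $G-u$, and that $u$ is adjacent to all its roots. Let $z'$ be the mean of $f$ over the other $\Delta-b$ neighbours of $u$. Then
\[
f(H)+\Lambda z'=\Psi_H(\mu)f(H),\qquad \Psi_H(\mu)\le\Psi_H(0)=1+q/|H| .
\]
If $|H|=q$, then $\Psi_H(\mu)=2-\mu(\Lambda^2-1)/(b(\Delta-b))$.
\end{lemma}

\begin{proof}
The eigenvalue equations on $H$ give $f(H)=t_H(\mu)f_u$. By~\eqref{eq:eig}, the values at the roots sum to $bf_u+\mu f(H)$. The equation at $u$ therefore reads
\[
(\Delta-b-\mu)f_u=\mu f(H)+(\Delta-b)z',
\]
which is the first identity. Since $(\Delta I-A(H))\mathbf1=\chi$, we have $t_H(0)=|H|$. The Neumann series gives $t_H(\mu)\ge t_H(0)$, and the inequality follows.

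If $|H|=q$, each root is adjacent to all of $H$ except one other root. Summing the equations at the roots gives $(\Lambda+1)(f_u+\mu f(H)/b)=f(H)+f_u$. Thus $\Lambda/t_H(\mu)=1-(\Lambda+1)\mu/b$, and substitution gives the last formula.
\end{proof}

\begin{lemma}\label{lem:chain}
If $G=G(b,m,H)$, then $\mu\le\kappa/q$, $(m+\frac12)\theta<\pi/2$ and
\begin{equation}\label{eq:ratio}
\Psi_H(\mu)=\frac{\cos(m-\frac12)\theta}{\cos(m+\frac12)\theta}.
\end{equation}
Consequently
\begin{equation}\label{eq:chain}
N\eta=\frac\pi2+|H|\eta-\arctan\frac{\sin\theta}{\Psi_H(\mu)-\cos\theta}.
\end{equation}
If $|H|=q$, then $\mu=\mu_0$.
\end{lemma}

\begin{proof}
The bound $\mu\le\kappa/q$ follows from the Rayleigh principle. Use the indicator of $V(H)$ if $b=\kappa$, and $\mathbf1$ if $b=\Delta-\kappa$.

For $0\le j<m$, let $y_j$ and $z_j$ be the values of $f$ on the cliques $K_b$ and $K_{\Delta-b}$ between $w_j$ and $w_{j+1}$. For $0\le j\le m$, let $\Sigma_j$ be the sum of $f$ over the vertices beyond $w_j$. Put $z_{-1}=0$ and $\Sigma_{-1}=\Sigma_0$. For $0\le j<m$, equations~\eqref{eq:eig} give
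\[
\Lambda z_j=\Sigma_j-\Sigma_{j+1},\qquad \mu\Sigma_j=b(y_j-f_{w_j}),\qquad
\Lambda(y_j-f_{w_j})=(\Delta-b)(z_j-z_{j-1}).
\]
The first of these also holds for $j=-1$. Hence $\Sigma_{j-1}+\Sigma_{j+1}=2\cos\theta\,\Sigma_j$, and $\Sigma_j$ is proportional to $\cos(j+\frac12)\theta$ for $-1\le j\le m$. All $\Sigma_j$ are positive and $\theta<\pi$, so $(m+\frac12)\theta<\pi/2$.

Lemma~\ref{lem:cap} gives $\Psi_H(\mu)=\Sigma_{m-1}/\Sigma_m$, which is~\eqref{eq:ratio}. Thus $\Psi_H(\mu)-\cos\theta=\sin\theta\tan(m+\frac12)\theta$. Together with $(m+\frac12)q=N-|H|$, this gives~\eqref{eq:chain}. If $|H|=q$, then $\Psi_H(\mu)=2\cos\theta+\mu/c$, and~\eqref{eq:psi} turns~\eqref{eq:chain} into~\eqref{eq:mu0}.
\end{proof}

\section{Cut bounds}\label{sec:cuts}

Throughout this section $G$ has order $n\ge\Delta+2$ and $\mu$ is small. Label its vertices $v_1,\dots,v_n$ so that the values $f_j=f_{v_j}$ are nondecreasing. Put
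\[
B_i=\{v_{i+1},\dots,v_n\},\qquad A_i=V(\widehat G)\setminus B_i,\qquad S_i=f(B_i)\qquad(0\le i\le n).
\]
We extend $S$ to negative indices by
\[
S_j=S_0\quad(-\Delta<j<0),\qquad S_{-\Delta}=S_1 .
\]

For $0\le i\le n-q$, \emph{cut $i$} is the set of edges of $\widehat G$ between $A_i$ and $B_i$. These edges have \emph{lower ends} in $A_i$ and \emph{upper ends} in $B_i$. The cut is nonempty, and its size is even when $\Delta$ is even. Since $\Lambda<q$, no vertex of $G$ minimizes $f$ on its closed neighbourhood. So $v_{i+1}$ is an upper end, and no lower end has $\Delta$ edges in the cut.

When $i$ is understood, write
\[
\Phi=\mu S_i,\qquad U_j=S_i-S_{i+j},\qquad W_j=S_{i-j}-S_i .
\]
By~\eqref{eq:eig}, the differences of $f$ along the edges of the cut are nonnegative and sum to $\Phi$. Any $j$ vertices of $B_i$ have total value at least $U_j$. Any $j$ vertices of $A_i$ have total value at most $W_j$, provided that $i-j>-\Delta$. Hence a lower end $u$ with a set $Y$ of $k$ neighbours in $B_i$ satisfies
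\begin{equation}\label{eq:lower}
\Lambda f_u\le W_{q-k}+f(Y).
\end{equation}
This includes ground vertices, for which $k=1$, because $W_\Delta\ge0$ for $i\ge1$ and $W_\Delta=-f_1$ for $i=0$. Similarly, if $i\ge1$ and $w$ is not an end of the cut, then
\begin{equation}\label{eq:inner}
\Lambda f_w\ge U_q\quad(w\in B_i),\qquad \Lambda f_w\le W_q\quad(w\in A_i).
\end{equation}
For $i=1$ the second inequality concerns only ground vertices, and $W_q=0$.

A cut is a \emph{star} if it has a single lower end. It is a \emph{fork} if $\Delta$ is even and it consists of two edges with a common upper end. Stars and forks are called \emph{narrow}. A narrow cut with $b$ edges has $\kappa\le b\le\Delta-\kappa$. Thus $b(\Delta-b)\ge c$, with equality only for $b\in\{\kappa,\Delta-\kappa\}$. Put $\Theta_i=\Lambda^2$ for $i<n-q$, and $\Theta_{n-q}=\Lambda^2-1$.

\begin{lemma}\label{lem:narrow}
Let $1\le i\le n-q$, and suppose that cut $i$ is narrow and has $b$ edges. Put $\zeta=0$ for a star, and $\zeta=|f_{u_1}-f_{u_2}|$ for a fork with lower ends $u_1,u_2$. Then
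\[
b(\Delta-b)(U_q-W_q)\le\Theta_i\Phi-\zeta .
\]
\end{lemma}

\begin{proof}
Put $x=f_{i+1}$, and let $z$ be the least value of $f$ on the vertices of $B_i$ that are not ends. By~\eqref{eq:inner}, $\Lambda z\ge U_q$.

First consider a star, with lower end $u\in V(G)$ and set $Y$ of upper ends. Let $z'$ be the mean of $f$ over the neighbours of $u$ in $A_i$, so that $\Lambda z'\le W_q$. Each $v\in Y$ has at least $\Delta-b$ neighbours in $B_i\setminus Y$. Therefore
\begin{equation}\label{eq:sigma}
\sigma_v:=\Lambda f_v-f_u-bx-(\Delta-b)z\ge0 .
\end{equation}
Put $\sigma=\sum_{v\in Y}\sigma_v$. Since $\sigma_v-\sigma_{v_{i+1}}=\Lambda(f_v-x)$, we have $\sigma\ge\Lambda(f(Y)-bx)$. Sum~\eqref{eq:sigma} over $Y$ and subtract $b$ times the equation $\Lambda f_u=f_u+f(Y)+(\Delta-b)z'$. This gives
\begin{equation}\label{eq:star}
\Lambda\Phi\ge b(\Delta-b)(z-z')+(1-b/\Lambda)\sigma ,
\end{equation}
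which proves the lemma for $i<n-q$. If $i=n-q$, then $B_i$ induces a $b$-cap of order $q$ and $U_q=S_i$. The assertion then follows from Lemma~\ref{lem:cap} and $\Lambda z'\le W_q$.

Now consider a fork. Its upper end is $v_{i+1}$. We have $i<n-q$, since otherwise the other $\Delta$ vertices of $B_i$ would all be adjacent to $v_{i+1}$. Let $z'$ be the largest value of $f$ on the vertices of $A_i$ that are not ends, or $0$ if there are none. Put $x'=\max\{f_{u_1},f_{u_2},z'\}\le x$. Then
\[
\Lambda x\ge3x-\Phi+(\Delta-2)z,\qquad \Lambda x'\le x+2x'+(\Delta-2)z' .
\]
The first inequality comes from the equation at $v_{i+1}$. The second is immediate if $x'=z'$, and otherwise comes from the equation at $u_1$ or $u_2$. Subtracting and using $2(x-x')\le\Phi-\zeta$, we get
\[
2(\Delta-2)(z-z')\le\Lambda\Phi-(\Lambda-2)\zeta .
\]
Multiply by $\Lambda$ and use~\eqref{eq:inner}.
\end{proof}

A \emph{comparison function} is a function
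\[
T_j=\rho\cos\bigl((j+\beta)\eta-\epsilon\bigr),\qquad \rho>0,\quad 0\le\epsilon\le\eta,
\]
such that either $N\eta-\epsilon\le\pi/2$, or $\Delta\ge5$ and $N\eta-\epsilon\le\pi/2+\psi$. We will use the following consequence of the concavity of the sine:
\begin{equation}\label{eq:cos}
2-2\cos j\eta\ge j^2\omega/q^2\qquad(0\le j\le q).
\end{equation}

\begin{lemma}\label{lem:top}
A comparison function is positive, decreasing and concave on $[0,n-1]$, and it satisfies $cT_n+\mu T_{n-q}\ge0$. If $S_{n-q}\le T_{n-q}$, then $S_j<T_j$ for $n-q<j<n$.
\end{lemma}

\begin{proof}
Write $T_{n-y}=\rho\sin(y\eta+\alpha)$. In the two cases of the definition we have $\alpha\ge0$ and $\alpha\ge-\psi$, respectively. In both, $n\eta+\alpha\le\pi/2$. We claim that
\begin{equation}\label{eq:top}
cT_n+\mu T_{n-q}\ge0,\qquad \Lambda T_{n-y}>yT_{n-q}\quad(y=1,\Delta).
\end{equation}
Granting this, $T_{n-1}>0$, and the first assertion follows. By concavity, the second inequality in~\eqref{eq:top} extends to $1\le y\le\Delta$. Since $\Lambda f_n\le S_{n-q}$, we have $S_{n-y}\le yS_{n-q}/\Lambda$, and the last assertion follows.

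For $0\le y<q$, the ratio $T_{n-y}/T_{n-q}$ increases with $\alpha$. So it suffices to prove~\eqref{eq:top} for $\alpha=-\nu\psi$, where $\nu=0$, or $\nu=1$ and $q\ge6$. With $s_j=\sin j\eta$, the number $T_{n-y}$ is then a fixed positive multiple of $s_y-\nu\mu s_{q-y}/c$. The first inequality is now clear, and the second becomes
\[
qs_y-ys_q>\omega\left(\frac{cs_y}{\Lambda^2}+\frac{\nu s_{q-y}}\Lambda\right).
\]
Summation by parts and~\eqref{eq:cos} give
\[
qs_1-s_q\ge\frac\omega{q^2}\sum_{j=1}^\Delta(q-j)s_j,\qquad
qs_\Delta-\Delta s_q\ge\frac\omega{q^2}\sum_{j=1}^\Delta js_j .
\]
Put $s=s_\Delta/\Delta$. By~\eqref{eq:const}, $js\le s_j\le\frac43js$ for $1\le j\le\Delta$. It is therefore enough that
\[
\frac{q^2-1}{6q}>\frac43\cdot\frac{c}{\Lambda^2}+\frac{\nu\Delta}\Lambda,\qquad
\frac{2q-1}{6q}>\frac c{\Lambda^2}+\frac{4\nu}{3\Delta\Lambda}.
\]
Both follow from $c/\Lambda^2<0.174$ and $\Lambda\ge q-1/5$, except for the first when $\nu=1$ and $q=6$. In that case $c/\Lambda^2<\Delta/q^2$. So $s_1$ keeps a positive coefficient when the term $\omega cs_1/\Lambda^2$ is moved to the left, and the factor $4/3$ may be replaced by $1$. The resulting inequality $35/36>4/\Lambda^2+5/\Lambda$ holds because $\Lambda\ge6-2/15$.
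\end{proof}

Call an index $p$ a \emph{joint} if $G=G(b,m,H)$ with $V(H)=B_p$. In that case $p=1+mq\le n-q$.

\begin{lemma}\label{lem:contact}
There is a constant $\delta=\delta(\Delta)>0$ with the following property. Let $T$ be a comparison function, and suppose that $S_i=T_i$ for some $0\le i\le n-q$.
\begin{enumerate}
\item[(a)] If $S_j\le T_j+\delta\Phi$ whenever $|j-i|\le\Delta$, then cut $i$ is narrow.
\item[(b)] If $p<i$ is a joint and $S_j\le T_j$ for $p\le j<n$, then $i\ge p+\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first argue with $\delta=0$. Put
\[
\gamma=\frac{\omega T_i}{q^2}=\frac{\Lambda^2}{q^2}\cdot\frac\Phi c>\frac{0.9\,\Phi}c .
\]
We need three estimates:
\begin{align}
U_\Delta-W_\Delta&\ge\gamma\Delta^2,\label{eq:E1}\\
(q-k)U_k-kW_{q-k}&\ge\gamma qk(q-k)/2&&(1\le k\le q/2),\label{eq:E2}\\
U_h/h-W_l/l&\ge\gamma(h/3+l/2)&&(1\le h\le\Delta,\ 1\le l\le\min\{i,\Delta\}).\label{eq:E3}
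\end{align}
Write $T_{i\pm j}=T_i\cos j\eta\mp T'\sin j\eta$, where $T'\ge0$. Then~\eqref{eq:E1} and~\eqref{eq:E2} follow from~\eqref{eq:cos} and the inequality $(q-k)\sin k\eta\ge k\sin(q-k)\eta$.

For~\eqref{eq:E3}, put $t=(T_{i-1}-T_{i+1})/2$ and $\omega_1=2-2\cos\eta\ge\omega/q^2$. By Lemma~\ref{lem:top}, $T_{i+j}\ge(1-j/h)T_i$ for $0\le j\le h$, and $T_{i-j}\ge T_i$ for $0\le j\le l$. Since $2T_j-T_{j-1}-T_{j+1}=\omega_1T_j$, we obtain
\begin{align*}
U_h-ht&\ge\omega_1\Bigl(\frac h2T_i+\sum_{j=1}^{h-1}(h-j)T_{i+j}\Bigr)\ge\frac{\gamma h^2}3,\\
lt-W_l&\ge\omega_1\Bigl(\frac l2T_i+\sum_{j=1}^{l-1}(l-j)T_{i-j}\Bigr)\ge\frac{\gamma l^2}2 .
\end{align*}
This proves~\eqref{eq:E3}.

(a) Let $u$ be a lower end with a set $Y$ of $k$ neighbours in $B_i$. Put $\phi_u=f(Y)-kf_u$ and $a_u=2c\phi_u/\Phi$, so that $\sum_ua_u=2c$. If $k\le q/2$, then~\eqref{eq:lower}, \eqref{eq:E2} and $U_k\le kS_i/q$ give
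\[
\Lambda\phi_u\ge(\Lambda-k)U_k-kW_{q-k}\ge\frac{\gamma qk(q-k)}2-\frac{k\Phi}q .
\]
Since $\mu(q-k)/q\le c/q^2$, the last bound in~\eqref{eq:const} yields
\[
a_u\ge k\left(q-k-\frac c{q^2}-\frac{2c}{q\Lambda}\right)>k(q-k-0.4995).
\]
If $k>q/2$, then $i\ge1$. Taking $h=\lfloor q/2\rfloor+1\le k$ and $l=1$ in~\eqref{eq:E3}, we get $\phi_u\ge U_h-hW_1\ge\gamma h(2h+3)/6$. Hence
\[
a_u>0.15(q+1)(q+4)>\max\{q-\tfrac32,\ 3(q-\tfrac72)\}.
\]
The function $k(q-k-\frac12)$ increases on the integers in $[1,q/2]$. It follows that
\[
a_u>q-\tfrac32\ \text{ always},\qquad a_u>2(q-\tfrac52)\ \text{ if }k=2,\qquad a_u>3(q-\tfrac72)\ \text{ if }k\ge3 .
\]

Suppose that the cut is not narrow. Then it has at least two lower ends. For odd $\Delta$, this gives $\sum a_u>2q-3>2c$, a contradiction. For even $\Delta$ and a cut with at least four edges, it gives $\sum a_u>4q-12=2c$, whether or not some lower end has $k\ge3$. This is again a contradiction.

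It remains to consider even $\Delta$ and a cut consisting of two disjoint edges. For each such edge $uv$, with $v\in B_i$, we have $\Lambda f_v\ge U_\Delta+f_u$ and $\Lambda f_u\le W_\Delta+f_v$. Thus~\eqref{eq:E1} gives $(\Lambda+1)\Phi\ge2\gamma\Delta^2$. As $\mu<2/q$, we have $\Lambda^2/q^2\ge1-4/q^2$, and so
\[
(q+1)(q-3)\ge\Delta^2(1-4/q^2)>\Delta^2-4=(q+1)(q-3),
\]
which is absurd.

Each of these contradictions has a positive margin that depends only on $\Delta$. A tolerance $\delta\Phi$ changes \eqref{eq:E1}--\eqref{eq:E3} by $O_\Delta(\delta\Phi)$. So the argument remains valid for a sufficiently small $\delta(\Delta)>0$.

(b) Suppose that $l=i-p<\Delta$, and put $h=\Delta-l$. Only one vertex of $A_p$ has neighbours in $B_p$. Therefore each of $v_{p+1},\dots,v_i$ has at least $h$ neighbours in $B_i$. By~\eqref{eq:E3},
\[
\Phi\ge lU_h-hW_l\ge\gamma hl\left(\frac h3+\frac l2\right)>0.15(\Delta-1)(2\Delta+1)\frac\Phi c .
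\]
This is impossible, since $0.15(\Delta-1)(2\Delta+1)>2(\Delta-2)\ge c$ for every integer $\Delta\ge3$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:exp}--\ref{thm:structure}}\label{sec:proof}

\begin{proposition}\label{prop:upper}
The number $\mu=\Delta-\lambda_1(n,\Delta)$ satisfies $\mu\le\kappa/q$ and
\[
N\eta\le\frac\pi2+O(q^3/N^3),
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
Write $n=1+mq+M$ with $m\ge0$ and $q\le M<2q$. We first construct a cap $H$ of order $M$. If $\Delta M$ is even, take a $\Delta$-regular circulant on $\mathbb Z_M$ that contains the edges $\{j,j+1\}$, and delete $b/2$ disjoint edges of this cycle. Here $b=2$ for even $\Delta$ and $b=\Delta-1$ for odd $\Delta$. If $\Delta M$ is odd, take the circulant with differences $1,\dots,\beta$ and add the edges $\{j,j+(M-1)/2\}$ for $1\le j\le(M-1)/2$. This is a $1$-cap.

Since $\eta$ increases with $\mu$, it suffices to prove the bounds for $G(b,m,H)$. Lemma~\ref{lem:chain} gives $\mu\le\kappa/q$ and $(N-M)\eta<\pi/2$. As $N-M\ge q/2>M/4$, we get $\theta=O(q/N)$. By Lemma~\ref{lem:cap},
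\[
0<\Psi_H(\mu)-\cos\theta\le q/M+\theta^2/2 .
\]
Since $1\le M/q<2$, the arctangent in~\eqref{eq:chain} is at least $M\eta-O(\theta^3)$, and the result follows.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $G$ be extremal.
\begin{enumerate}
\item[(i)] Suppose that $N\eta\le\pi/2$, or that $\Delta\ge5$ and $N\eta\le\pi/2+\psi$. Then $G=G(b,m,H)$ with $|H|=q$, and $\mu=\mu_0$. In particular, $N\eta>\pi/2$ always.
\item[(ii)] If $\Delta$ is fixed and $n$ is large, then $G=G(b,m,H)$ with $|H|=O_\Delta(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We run one argument twice, first for (i) and then for (ii). In (i), put $\epsilon=0$; here $\mu$ is small by Lemma~\ref{lem:range}. In (ii), put $\epsilon=N\eta-\pi/2$. By (i) and Proposition~\ref{prop:upper}, we have $0<\epsilon=O_\Delta(n^{-3})$, and $\mu$ is small for large $n$. If (ii) fails, there is a sequence of extremal graphs with $n\to\infty$ in which either there is no joint, or the largest joint $p$ satisfies $n-p\to\infty$. We consider a graph far along this sequence.

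Let $p$ be the largest joint, and put $p=0$ if there is none. Take the comparison function $T$ with the chosen $\epsilon$ and with the least $\rho$ such that $S_j\le T_j$ for $p\le j\le n-q$. By Lemma~\ref{lem:top},
\begin{equation}\label{eq:strict}
S_j<T_j\qquad(n-q<j<n).
\end{equation}
Let $i\ge p$ be the least index with $S_i=T_i$, and put $\Phi=\mu S_i$. Call a quantity \emph{negligible} if it is zero in case (i) and $o(\Phi)$ in case (ii).

We have $2T_i-T_{i-q}-T_{i+q}=\Lambda^2\Phi/c$. Use $S_{i+q}\le T_{i+q}$ if $i<n-q$, and $cT_n\ge-\mu T_{n-q}$ if $i=n-q$. For $i\ge1$ this gives
\begin{equation}\label{eq:contact}
c(U_q-W_q)\ge\Theta_i\Phi+c(T_{i-q}-S_{i-q}).
\end{equation}
By Lemma~\ref{lem:narrow}, it follows that
\begin{equation}\label{eq:down}
S_{i-q}\ge T_{i-q}\quad\text{if $i\ge1$ and cut $i$ is narrow.}
\end{equation}
If $i\ge p+q$, then cut $i$ is narrow by Lemma~\ref{lem:contact}(a), and~\eqref{eq:down} contradicts the choice of $i$. Hence $i<p+q$.

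\medskip
\noindent\emph{Step 1: there is a joint.}
Suppose that $p=0$. For $-\Delta<j<0$, the function $\cos(j+\beta)\eta$ is at least its value at $0$. It also takes equal values at $-\Delta$ and $1$. For $|j|\le q$, the difference $T_j-\rho\cos(j+\beta)\eta$ is $O_\Delta(\rho\eta\epsilon)$, which is negligible. By the way $S$ was extended, $S_j\le T_j$ holds for all $-\Delta\le j<n$ up to a negligible error. So cut $i$ is narrow by Lemma~\ref{lem:contact}(a).

If $i\ge2$, then~\eqref{eq:down} gives $S_0=S_{i-q}\ge T_{i-q}$. Thus $T_0-S_0$ is negligible whenever $i\ne1$. We may then multiply $T$ by $S_0/T_0$ and apply Lemma~\ref{lem:contact}(a) at $0$. Cut $0$ is therefore narrow, so it consists of $\kappa$ ground edges at $v_1$. This makes $1$ a joint.

If $i=1$, then $T_{i-q}-S_{i-q}=T_{-\Delta}-T_1$ is negligible. Comparing~\eqref{eq:contact} with Lemma~\ref{lem:narrow}, we find that $b(\Delta-b)=c$ and that $\zeta$ is negligible. If cut $1$ were a fork, its lower ends would be $v_1$ and a ground vertex, and $v_2$ would be the only neighbour of $v_1$ in $G$. This would give $\zeta=f_1\ge f_2/\Delta\ge\Phi/(2\Delta)$, which is not negligible. So cut $1$ is a star with lower end $v_1$, and again $1$ is a joint. Both cases contradict $p=0$.

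\medskip
\noindent\emph{Step 2: $i=p$.}
Write $G=G(b,m,H)$ with $V(H)=B_p$, and put $u=w_m$. If $i>p$, then Lemma~\ref{lem:contact} shows that $i=p+\Delta$ and that cut $i$ is narrow. Let $J=\{v_{p+1},\dots,v_{p+\Delta}\}$. A vertex of $J$ that is not an end of the cut is adjacent to $u$ and to the rest of $J$. So $J$ contains at least $\Delta-b\ge\kappa$ lower ends.

A narrow cut has at most $\kappa$ lower ends. Hence $b=\Delta-\kappa$, there are exactly $\kappa$ lower ends, all of them lie in $J$, and none is adjacent to $u$. For odd $\Delta$, the lower end is adjacent to the rest of $J$, so the cut is a single edge. For even $\Delta$, the cut is a fork, and the degrees force its two lower ends to be adjacent. In both cases $u$, $J$ and the upper end $v_{p+q}$ span a copy of $B_{\Delta,b}$. Then $p+q$ is a joint, contrary to the choice of $p$.

\medskip
\noindent\emph{Step 3: $p=n-q$.}
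Suppose that $p<n-q$. Cut $p$ is a star with lower end $u$, and we use the notation $Y,x,z,z',\sigma_v,\sigma$ from the proof of Lemma~\ref{lem:narrow}. Put $\varphi=(p+\beta)\eta=(m+\frac12)\theta$. By Lemma~\ref{lem:cap} and~\eqref{eq:ratio},
\[
S_p+\Lambda z'=S_p\cos(\varphi-\theta)/\cos\varphi .
\]
Substituting this into~\eqref{eq:star} and using $S_p=T_p$, we obtain
\begin{equation}\label{eq:slack}
(T_{p+q}-S_{p+q})+(\Lambda z-U_q)+\frac{\Lambda-b}c\,\sigma\le\tau,
\end{equation}
where
\[
\tau=T_{p+q}-S_p\frac{\cos(\varphi+\theta)}{\cos\varphi}
=\frac{S_p\sin\theta\sin\epsilon}{\cos\varphi\cos(\varphi-\epsilon)} .
\]
In case (i), $\tau=0$. In case (ii), both cosines in the last denominator have order $(n-p)/n$, so $\tau=O_\Delta(\Phi/(n-p)^2)$. Thus $\tau$ is negligible. The three terms on the left of~\eqref{eq:slack} are nonnegative, so they are negligible too. It follows that $p\le n-2q$. In case (i) this is a consequence of~\eqref{eq:strict}, and in case (ii) it holds because $n-p\to\infty$.

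We next find two gaps in the values of $f$. Concavity gives $T_{p+q}\ge T_p/3$, so by~\eqref{eq:cos},
\begin{equation}\label{eq:gap1}
f_{p+q+1}-f_{p+q}=2S_{p+q}-S_{p+q-1}-S_{p+q+1}\ge\frac{\omega T_{p+q}}{q^2}-2\tau\ge\frac{0.3\,\Phi}c-2\tau .
\end{equation}
Also $b(x-f_u)\ge\Phi-\sigma$ and $\mu x\le\Phi/(2q)$. So~\eqref{eq:sigma}, applied at $v_{p+1}$, gives
\begin{equation}\label{eq:gap2}
(\Delta-b)(z-x)=x-f_u-\mu x-\sigma_{v_{p+1}}\ge\frac\Phi{2q}-2\sigma .
\end{equation}

If some $v\in Y$ had more than $\Delta-b$ neighbours in $B_p\setminus Y$, then $\sigma_v\ge z-x$, contrary to~\eqref{eq:gap2}. So $Y$ is a clique, and each of its vertices has exactly $\Delta-b$ neighbours in $B_p\setminus Y$. Let $Z$ be the set of these neighbours for $v_{p+1}$, and put $X=\{v_{p+1},\dots,v_{p+q}\}$.

Each $w\in Z$ satisfies $f_w\le z+\sigma$. Hence $f(N[w])=\Lambda f_w$ exceeds $U_q=f(X)$ by a negligible amount. As $N[w]$ consists of $q$ vertices of $B_p$, the gap~\eqref{eq:gap1} forces $N[w]=X$. The values on $Y$ are at most $x+\sigma<z$, so $Y\subseteq X$. Thus $Y\cup Z$ is a clique of order $\Delta$, and the one remaining vertex of $X$ is adjacent to all of $Z$ and to none of $Y\cup\{u\}$. Therefore $u$ and $X$ span a copy of $B_{\Delta,b}$, and $p+q$ is a joint. This contradiction proves that $p=n-q$.

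\medskip
In case (i), we have shown that $|H|=q$, and Lemma~\ref{lem:chain} gives $\mu=\mu_0$. Then $N\eta=\pi/2+\psi>\pi/2$, so the hypothesis $N\eta\le\pi/2$ never holds. In case (ii), the equality $p=n-q$ contradicts $n-p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Propositions~\ref{prop:upper} and~\ref{prop:lower}(i) give
\[
\theta=\frac{\pi q}{2N}\bigl(1+O(q^3/N^3)\bigr).
\]
From $\mu=cq^{-2}(2-2\cos\theta)(1-\mu/q)^{-2}$ and $\mu/q\le1/10$ we obtain, with an absolute constant,
\begin{equation}\label{eq:taylor}
\mu=\frac c{q^2}\left(\theta^2-\frac{q^3-24c}{12q^3}\,\theta^4+O(\theta^6)\right).
\end{equation}
Substitution gives the stated terms, with error $O(cq^3/N^5)=O(\Delta^4/n^5)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that an extremal graph has $\mu\le\mu_0$. By Lemma~\ref{lem:range} and Proposition~\ref{prop:lower}(i), we have $\mu=\mu_0$, and the graph is $G(b,m,H_b)$ with $b$ even. In particular $n\equiv1\pmod q$. Conversely, each of the listed graphs has $\mu=\mu_0$ by Lemma~\ref{lem:chain}.
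\end{proof}

For fixed $\Delta$, we have $\psi=q\eta^3+O_\Delta(\eta^5)$. So~\eqref{eq:mu0} and~\eqref{eq:taylor} give
\[
\mu_0(n,\Delta)=\frac{c\pi^2}{4N^2}-\frac{c(q^3-24c)\pi^4}{192\,qN^4}+\frac{cq\pi^4}{8N^5}+O_\Delta(N^{-6}).
\]
With Theorem~\ref{thm:sharp}, this justifies the claim that the error in Theorem~\ref{thm:exp} has order exactly $n^{-5}$ for fixed $\Delta\ge5$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The first assertion is Proposition~\ref{prop:lower}(ii). For large $n\equiv r\pmod q$, it shows that $\lambda_1(n,\Delta)$ is the maximum of $\lambda_1(G(b,m,H))$ over the finitely many pairs $(b,H)$ with $|H|\le C_\Delta$ and $|H|\equiv r-1\pmod q$.

Fix such a pair. By Lemma~\ref{lem:chain}, $\eta\to0$ as $n\to\infty$. Near $\eta=0$, the number $\mu$ is an analytic function of $\eta$. Since $\Psi_H(0)>1$, so is the right side of~\eqref{eq:chain}. Divide~\eqref{eq:chain} by $N$ and apply the implicit function theorem at $(1/N,\eta)=(0,0)$. It follows that $\lambda_1(G(b,m,H))$ is an analytic function of $1/N$ for large $n$.

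Among finitely many functions analytic at $0$, one is largest throughout some interval to the right of $0$. We take $F_r$ to be that function.
\end{proof}

\end{document}
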